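\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hom}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lsp}{\mathcal{L}}
\newcommand{\Gsp}{\mathcal{G}}
\newcommand{\Psp}{\mathcal{P}}
\newcommand{\Csp}{\mathcal{C}}
\newcommand{\Usp}{\mathcal{U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}

\begin{document}

\title[Symplectic fluids in a bounded domain]{Geodesics on the symplectomorphism group of a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

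\section{Introduction}

An ideal fluid moves along a geodesic of the group of volume-preserving diffeomorphisms, in the right-invariant metric defined by the kinetic energy~\cite{arnold}. On a compact manifold, with or without boundary, such a geodesic starts from every smooth initial velocity~\cite{EM}, and in two dimensions it extends for all time~\cite{wolibner, kato}. If the manifold is symplectic, one may require the motion to preserve the symplectic form as well. Eliashberg and Ratiu~\cite{ER} studied the resulting metric on manifolds with boundary, and Arnold and Khesin~\cite[Section IV.8]{AK} posed the problem of understanding the dynamics of such a \emph{symplectic fluid}. Ebin~\cite{ebin} proved global existence on closed manifolds of any dimension. Khesin~\cite{khesin} extended this to metrics not compatible with the symplectic form, and \.Inci~\cite{inci} treated $\R^{2n}$. None of these results allows a boundary, and as far as we know even local existence has remained open for bounded domains of dimension four or more. Here we take up the question for star-shaped domains in $\R^{2n}$, $n\ge2$. It turns out that Ebin's theorem holds for a generic domain, while on other domains local existence fails.

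Let $M$ be such a domain, with smooth boundary $\Sigma$ and outward unit normal $\nu$. The \emph{characteristics} of $\Sigma$ are the integral curves of $J\nu$, where $J$ is the standard complex structure. We write $\B$ for the algebra of smooth functions on $\Sigma$ that are constant along characteristics, and call its elements \emph{first integrals}. A Hamiltonian field $u=J\nabla\psi$ is tangent to $\Sigma$ exactly when $\psi|_\Sigma\in\B$, and the geodesic equation for such fields is
\begin{equation}\label{main}
\begin{aligned}
&q_t+\{\psi,q\}=0,\qquad q=\Delta\psi &&\text{in } M,\\
&\int_\Sigma\big(\varphi\,\partial_\nu\psi_t-\{\psi,\varphi\}\,\partial_\nu\psi\big)\,dS=0 &&\text{for all }\varphi\in\B .
\end{aligned}
\end{equation}
In the plane $\Sigma$ is a single characteristic, so $\B=\R$ and \eqref{main} is the Euler equation. In higher dimensions the boundary condition depends on the long-time behavior of the characteristics.

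We first prove global existence for generic domains. There is a residual set of star-shaped domains in $\R^{2n}$, in the $C^\infty$ topology, on which every smooth initial velocity generates a unique smooth solution of \eqref{main} for all time. Its derivatives grow at most double exponentially (Theorem~\ref{genericglobal}).

We then show that the local existence theorem of Ebin and Marsden has no symplectic counterpart on domains with boundary. On certain domains, which we call \emph{obstructed}, a dense set of smooth initial velocities admits no smooth solution on any time interval. Obstructed domains are $C^\infty$-dense in the open set of domains whose boundary has an elliptic closed characteristic (Theorem~\ref{denseobstructed}). The closure of this open set contains the round ball. Thus both behaviors occur arbitrarily near the ball, and ``residual'' cannot be improved to ``open and dense'' in the first result.

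For toric domains we determine exactly when the Cauchy problem is solvable for all smooth data: it is if and only if every resonance of the characteristic flow that holds on an open set holds everywhere (Theorem~\ref{toric}). If no resonance holds on an open set, as for irrational ellipsoids, all solutions are global. For the remaining solvable domains a second quantity is transported, this time on the boundary, and its gradient gives a continuation criterion of Beale--Kato--Majda type. In the unit ball of $\R^4$ the solutions with $q=0$ are precisely the solutions of the surface quasigeostrophic equation on the two-sphere (Proposition~\ref{sqg}). Ebin's theorem for the ball would therefore imply global regularity for that equation. We do not decide this case.

\section{Basic constructions}

\subsection{Domains and first integrals}

We identify $\R^{2n}$ with $\C^n$, where $n\ge2$, so that $J$ is multiplication by $i$. Set
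$$X_f=J\nabla f,\qquad \{f,g\}=X_f(g),$$
so that $[X_f,X_g]=X_{\{f,g\}}$. Let $\Hom$ be the space of smooth functions on $\C^n\setminus\{0\}$ which are positively homogeneous of degree two. It is closed under the bracket, and restriction identifies it with the Fr\'echet space $C^\infty(S^{2n-1})$. Let $\Hom_+$ be the open subset of positive functions. A \emph{star-shaped domain} is a set $M=\{H\le1\}\cup\{0\}$ with $H\in\Hom_+$, and we give the set of these domains the topology of $\Hom_+$.

The characteristics of $\Sigma=\{H=1\}$ are the orbits of $E=X_H|_\Sigma$, so
$$\B=\{f\in C^\infty(\Sigma)\mid Ef=0\}.$$
Every $f\in C^\infty(\Sigma)$ is the restriction of a unique $F\in\Hom$, and $f\in\B$ if and only if $\{H,F\}=0$. A Hamiltonian flow which preserves $H$ also preserves the measure $d\sigma=dS/|\nabla H|$ on $\Sigma$.

Since $M$ is contractible, every symplectic vector field on $M$ is Hamiltonian. Since $\langle X_\psi,\nu\rangle=-\langle\nabla\psi,J\nu\rangle$, the Lie algebra of the symplectomorphism group of $M$ consists of the fields $X_\psi$ with $\psi\in C^\infty(M)$ and $\psi|_\Sigma\in\B$. We call these functions $\psi$ \emph{admissible}, and we identify two of them if they differ by a constant. If $\psi$ and $\varphi$ are admissible, then both Hamiltonian fields are tangent to $\Sigma$, so $\{\psi,\varphi\}|_\Sigma$ depends only on $\psi|_\Sigma$ and $\varphi|_\Sigma$.

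Up to a constant factor $E$ is a Reeb field, and $\B$ is the Lie algebra of the group of strict contactomorphisms of $\Sigma$. This algebra is known to depend sensitively on the Reeb dynamics; see \cite[Example 4.1]{EP} and \cite{CS}. Two situations will be tractable.

\begin{defn}
We say that $\Sigma$ is \emph{rigid} if $\B=\R$. We say that it is \emph{symmetric} if there is a compact group $K\subset U(n)$ preserving $H$ such that $\B$ is the space of $K$-invariant smooth functions on $\Sigma$.
\end{defn}

\subsection{The geodesic equation and its conservation laws}

A path of symplectomorphisms $\eta(t)$ with velocity $u=\eta_t\circ\eta^{-1}$ is a critical point of the kinetic energy if and only if $u_t+\nabla_uu$ is $L^2$-orthogonal to the Lie algebra. Throughout the paper a \emph{solution} is such a field $u=X_\psi$ which is smooth in time and space up to the boundary. For admissible $\psi$ and $\varphi$ we put
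$$Q_\psi(\varphi)=\int_M\langle\nabla\psi,\nabla\{\psi,\varphi\}\rangle\,dx .$$

\begin{proposition}
A smooth path of admissible functions $\psi(t)$ defines a solution if and only if
\begin{equation}\label{weak}
\int_M\langle\nabla\psi_t,\nabla\varphi\rangle\,dx=Q_\psi(\varphi)\qquad\text{for all admissible }\varphi,
\end{equation}
and this is equivalent to \eqref{main}.
\end{proposition}

\begin{proof}
The fields $u=X_\psi$ and $Y=X_\varphi$ are divergence-free and tangent to $\Sigma$. Hence $\int\langle u,\nabla_Yu\rangle=0$, and
$$\int_M\langle\nabla_uu,Y\rangle=-\int_M\langle u,\nabla_uY\rangle=-\int_M\langle u,[u,Y]\rangle=-Q_\psi(\varphi).$$
This gives \eqref{weak}. By Green's formula its left side is $-\int_M\varphi q_t+\int_\Sigma\varphi\,\partial_\nu\psi_t$, while
\begin{equation}\label{Qparts}
Q_\psi(\varphi)=\int_M\varphi\{\psi,q\}\,dx+\int_\Sigma\{\psi,\varphi\}\,\partial_\nu\psi\,dS.
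\end{equation}
Test functions supported in the interior give the first line of \eqref{main}, and the remaining terms give the second.
\end{proof}

The function $q$ is the symplectic vorticity of \cite{ebin, khesin}. When $\Sigma$ is symmetric there is a second transported quantity. Let $A$ denote averaging over $K$, which commutes with $\Delta$ and with $\partial_\nu$, and define
$$\theta=|\nabla H|\,A(\partial_\nu\psi)\in\B,\qquad v=X_{A\psi}|_\Sigma .$$
In the rigid case we use the conventions $A=0$, $\theta=0$ and $v=0$.

\begin{proposition}\label{conservation}
If $\Sigma$ is rigid or symmetric, then \eqref{main} is equivalent to
\begin{equation}\label{system}
q_t+u(q)=0\quad\text{in }M,\qquad \theta_t+v(\theta)=0\quad\text{on }\Sigma.
\end{equation}
In the symmetric case $v$ is tangent to $\Sigma$, commutes with $K$ and preserves $\sigma$, and $v(f)=u(f)$ for all $f\in\B$.
\end{proposition}

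\begin{proof}
In the rigid case the second line of \eqref{main} says that $\int_\Sigma\partial_\nu\psi=\int_Mq$ is constant in time, and this follows from the first line.

Now let $\Sigma$ be symmetric. The level sets of $H$ are dilates of $\Sigma$, so every $K$-invariant function commutes with $H$. Applying this to $A\psi$ gives the first three properties of $v$. Since $\psi-A\psi$ vanishes on $\Sigma$, we have $\{\psi,\varphi\}=\{A\psi,\varphi\}$ on $\Sigma$ for admissible $\varphi$, which is the fourth. For $\varphi\in\B$ both $\varphi$ and $v(\varphi)$ are $K$-invariant, so the integral in \eqref{main} equals
$$\int_\Sigma\big(\varphi\,\theta_t-v(\varphi)\,\theta\big)\,d\sigma=\int_\Sigma\varphi\,\big(\theta_t+v(\theta)\big)\,d\sigma .$$
As $\theta_t+v(\theta)\in\B$, this vanishes for all $\varphi\in\B$ exactly when $\theta_t+v(\theta)=0$.
\end{proof}

The stream function can be recovered from $q$ and $\theta$. In the rigid case it solves $\Delta\psi=q$ with $\psi|_\Sigma=0$. In the symmetric case suppose we are given $q\in C^\infty(M)$ and $\theta\in\B$ satisfying
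\begin{equation}\label{compat}
\int_Mq\,dx=\int_\Sigma\theta\,d\sigma .
\end{equation}
The unique admissible function with these data is $\psi=\psi_D+\psi_N$, where
\begin{equation}\label{biot}
\begin{aligned}
\Delta\psi_D&=q-Aq, &\qquad \psi_D|_\Sigma&=0,\\
\Delta\psi_N&=Aq, & \partial_\nu\psi_N&=\theta/|\nabla H|,
\end{aligned}
\end{equation}
and $\psi_N=A\psi$. We normalize $\psi_N$ to have mean zero. A similar mixture of Dirichlet and averaged Neumann conditions occurs for the three-dimensional quasigeostrophic system in a cylinder~\cite{NV}.

\section{Local and global existence}

Throughout this section $\Sigma$ is rigid or symmetric. By Proposition~\ref{conservation} the flow $\eta$ of a solution satisfies $q\circ\eta=q_0$ and $\theta\circ\eta=\theta_0$, so the velocity is determined by $\eta$ and the initial data. Using such a conservation law to reduce the geodesic equation to a first-order problem, and to derive a continuation criterion as in \cite{BKM}, is a known technique; see \cite{MB} for the Euler equation and \cite{EP} for contactomorphisms.

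We write $\|\cdot\|_r$ for the $C^r$ norm, and for integers $m\ge0$ we set
$$N_m=\|q\|_{m+1/2}+\|\theta\|_{m+3/2},\qquad a=1+\|q\|_0+\|\theta\|_1 .$$

\begin{lemma}\label{elliptic}
The fields $u$ and $v$ determined by $(q,\theta)$ satisfy
\begin{align}
\|u\|_{m+3/2}+\|v\|_{m+3/2}&\le C_mN_m,\label{schauder}\\
\|u\|_1+\|v\|_1&\le Ca\log(e+N_0).\label{logest}
\end{align}
\end{lemma}

\begin{proof}
The first inequality is the Schauder estimate for the Dirichlet and Neumann problems~\cite{ADN, miranda}.

For the second we use the Zygmund spaces $C^r_*$; see \cite[Chapter 13, Section 8]{taylor}. The Newton potential of a bounded function on $M$, extended by zero, is locally bounded in $C^2_*$. Subtracting such potentials from the solutions of \eqref{biot} leaves harmonic functions. Their Dirichlet data are bounded by $Ca$ in $C^2_*(\Sigma)$, and their Neumann data by $Ca$ in $C^1_*(\Sigma)$. The harmonic extension operators map Dirichlet data in $C^r$, and Neumann data in $C^{r-1}$, boundedly into $C^r(M)$ for $r=3/2$ and $r=5/2$ \cite{miranda}. By real interpolation the same holds in the Zygmund spaces with $r=2$. Hence $\psi$ and $A\psi$ are bounded by $Ca$ in $C^2_*(M)$. Now apply \eqref{schauder} and the standard inequality
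$$\|f\|_2\le C\|f\|_{C^2_*}\log\big(e+\|f\|_{5/2}/\|f\|_{C^2_*}\big),$$
noting that $x\log(e+b/x)$ is increasing in $x$ and that $a\ge1$.
\end{proof}

We also need the usual transport estimates. Suppose $\rho_t+Y(\rho)=R$ on $M$ or on $\Sigma$, where $Y$ is tangent to $\Sigma$. For $l=0$ or $1$, and $r=m+l+1/2$, we have
\begin{equation}\label{transport}
\|\rho(t)\|_r\le C\|\rho(0)\|_r+C\int_0^t\big(\|Y\|_1\|\rho\|_r+\|Y\|_{m+3/2}\|\rho\|_l+\|R\|_r\big)\,dt'.
\end{equation}
To see this, differentiate the equation $m+l$ times and integrate along the flow. The commutator is a sum of products of a derivative of $\nabla Y$ and a derivative of $\nabla^l\rho$, of total order at most $m$, and the tame product inequality in $C^{1/2}$ bounds it by the first two terms of the integrand.

\begin{theorem}\label{local}
If $\Sigma$ is rigid or symmetric, then for every admissible $\psi_0$ there is a unique solution of \eqref{main} with $\psi(0)=\psi_0$ on an interval $[0,T]$, where $T>0$ depends only on $M$ and on an upper bound for $N_0(0)$.
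\end{theorem}

\begin{proof}
Start with $(q^0,\theta^0)=(q_0,\theta_0)$. Given $(q^j,\theta^j)$, let $u^j$ and $v^j$ be the corresponding fields, and solve
$$q^{j+1}_t+u^j(q^{j+1})=0,\qquad\theta^{j+1}_t+v^j(\theta^{j+1})=0$$
with initial data $(q_0,\theta_0)$. The flow of $u^j$ preserves $M$ and its volume, and the flow of $v^j$ preserves $\sigma$ and commutes with $K$. In the symmetric case it follows that $\theta^{j+1}\in\B$ and that \eqref{compat} persists. So the iteration is well defined.

Apply \eqref{transport} with $l=0$ to $q^{j+1}$ and with $l=1$ to $\theta^{j+1}$. Together with \eqref{schauder} this gives
$$N_m^{j+1}(t)\le C_mN_m(0)+C_m\int_0^t\big(N_0^jN_m^{j+1}+N_m^jN_0^{j+1}\big)\,dt',$$
where we may take $C_m\ge1$. For $m=0$, induction and Gronwall's inequality show that $N_0^j\le2C_0N_0(0)$ on $[0,T]$ for all $j$, provided $4C_0^2N_0(0)T\le\log2$. The inequality is then linear in $N_m$, so every $N_m^j$ is bounded on the same interval, uniformly in $j$.

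Let $D^j$ be the norm $N_0$ of $(q^j-q^{j-1},\theta^j-\theta^{j-1})$. The next pair of differences solves transport equations with right sides $-(u^j-u^{j-1})(q^j)$ and $-(v^j-v^{j-1})(\theta^j)$. Using \eqref{schauder}, \eqref{transport} and the bound on $N_1^j$, we get
$$D^{j+1}(t)\le C\int_0^t(D^{j+1}+D^j)\,dt'.$$
Hence $D^j=O(C^j/j!)$. By interpolation the iterates converge in every norm $N_m$, uniformly on $[0,T]$. The limit solves \eqref{system}, and the equations show that it is smooth in time. The same difference estimate proves uniqueness.
\end{proof}

\begin{theorem}\label{global}
Let $\Sigma$ be rigid or symmetric. A solution on $[0,T)$, with $T<\infty$, extends beyond $T$ if
$$\int_0^T\|\nabla\theta(t)\|_{L^\infty(\Sigma)}\,dt<\infty.$$
If $\Sigma$ is rigid, or symmetric with $K$ the diagonal torus $\T^n$, then every solution exists for all $t\in\R$, and for each $m$ there is a constant $C$, depending on the data, such that
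\begin{equation}\label{doubleexp}
\|u(t)\|_m\le C\exp\big(Ce^{C|t|}\big).
\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{elliptic} and \eqref{transport} give
\begin{equation}\label{apriori}
N_m(t)\le C_mN_m(0)+C_m\int_0^ta\log(e+N_0)\,N_m\,dt' .
\end{equation}
The norms $\|q\|_0$ and $\|\theta\|_0$ are conserved, so the hypothesis says that $a$ is integrable. Taking $m=0$ we obtain
$$\log\big(e+N_0(t)\big)\le C\exp\Big(C\int_0^ta\,dt'\Big).$$
Thus $N_0$ is bounded on $[0,T)$, and Theorem~\ref{local} extends the solution.

In the rigid case $\theta=0$. If $K=\T^n$, then $v(\theta)=0$ because $\T^n$-invariant functions Poisson commute, and so $\theta$ does not depend on time. In both cases $a$ is constant. Hence the solution exists for all $t\ge0$ with $\log(e+N_0)\le Ce^{Ct}$, and \eqref{apriori} yields \eqref{doubleexp}. Negative times follow from the symmetry $\psi(t)\mapsto-\psi(-t)$.
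\end{proof}

\section{Nonexistence}

We return to an arbitrary star-shaped domain. Call a linear functional on admissible functions \emph{regular} if it has the form $\varphi\mapsto\int_M\langle\nabla\chi,\nabla\varphi\rangle$ with $\chi$ admissible, and in particular smooth. The regular functionals form a vector space. If a solution starts from $\psi$, then $Q_\psi$ is regular, by \eqref{weak} at $t=0$.

\begin{defn}
The domain $M$ is \emph{obstructed} if $Q_\psi$ fails to be regular for some admissible $\psi$.
\end{defn}

\begin{proposition}\label{densedata}
If $M$ is obstructed, then there is a $C^\infty$-dense set of admissible functions from which no solution starts, on any interval $[0,T)$.
\end{proposition}

\begin{proof}
Suppose $Q_{\psi_1}$ is not regular, and let $\psi$ be admissible. Then $Q_{\psi+s\psi_1}$ is a quadratic polynomial in $s$ with leading coefficient $Q_{\psi_1}$. This coefficient is a linear combination of any three values of the polynomial, so at most two of the values are regular.
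\end{proof}

To detect an obstruction we turn it into a question about harmonic functions. Let $\Gsp$ be the space of those $g\in C^\infty(\Sigma)$ for which there is a harmonic function $h\in C^\infty(M)$ with
\begin{equation}\label{harmonic}
h|_\Sigma\in\B,\qquad\int_\Sigma(\partial_\nu h-g)\,\varphi\,dS=0\quad\text{for all }\varphi\in\B .
\end{equation}
Let $\Psp$ be the finite-dimensional space of real polynomials
$$p=c+\re\sum_jb_jz_j+\sum_{j,k}c_{jk}z_j\bar z_k,$$
where $(c_{jk})$ is Hermitian and traceless. These are the harmonic functions for which $X_p$ is a Killing field. Denote by $\Psp^\perp$ the set of $g\in C^\infty(\Sigma)$ with $\int_\Sigma gp\,dS=0$ for all $p\in\Psp$.

\begin{lemma}\label{forcing}
If $M$ is not obstructed, then the closure of $\Gsp$ in $C^\infty(\Sigma)$ contains $\Psp^\perp$.
\end{lemma}

\begin{proof}
Let $\psi$ have compact support in the interior of $M$. Solve $\Delta\chi_0=-\{\psi,\Delta\psi\}$ with $\chi_0|_\Sigma=0$, and put $g_\psi=-\partial_\nu\chi_0$. By \eqref{Qparts},
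$$Q_\psi(\varphi)=\int_M\langle\nabla\chi_0,\nabla\varphi\rangle\,dx+\int_\Sigma g_\psi\varphi\,dS .$$
By assumption $Q_\psi$ is represented by an admissible $\chi$. Then $h=\chi-\chi_0$ is harmonic and satisfies \eqref{harmonic} with $g=g_\psi$. Thus $g_\psi\in\Gsp$.

By the Hahn--Banach theorem it now suffices to show that a distribution $\mu$ on $\Sigma$ which annihilates every $g_\psi$ is the restriction of an element of $\Psp$. Let $p$ be the Poisson integral of $\mu$, which is harmonic in the interior of $M$ and determines $\mu$. Green's formula, extended to distributions by continuity, gives
\begin{align*}
0=\mu(g_\psi)=\int_Mp\,\{\psi,\Delta\psi\}\,dx&=-\int_M\langle\nabla\psi,\nabla(X_p\psi)\rangle\,dx\\
&=-\int_M\langle DX_p\,\nabla\psi,\nabla\psi\rangle\,dx .
\end{align*}
In the last step we used $\int X_p(|\nabla\psi|^2)=0$. Take $\psi=\lambda^{-1}b(x)\cos(\lambda\langle\xi,x\rangle)$, where $b$ has compact support in the interior, and let $\lambda\to\infty$. We find $\int b^2\langle DX_p\,\xi,\xi\rangle=0$ for all $b$ and $\xi$. So $X_p$ is a Killing field, and $p\in\Psp$.
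\end{proof}

The maximum principle now shows that $M$ is obstructed when the boundary has first integrals in one region and none in another. We say that $\Sigma$ is \emph{strongly convex} on a set if its second fundamental form is definite there.

\begin{theorem}\label{mixed}
Suppose that $\B\ne\R$, and that there is a nonempty open set $W\subset\Sigma$ on which $\Sigma$ is strongly convex and every first integral is constant. Then $M$ is obstructed.
\end{theorem}

\begin{proof}
We first check that no nonzero $p\in\Psp$ vanishes on $W$. Such a $p$ would be nonconstant, with critical set of codimension at least two. At some point of $W$ the second fundamental form would then be a multiple of the restriction of $D^2p$ to the tangent hyperplane. But $D^2p$ is either zero, or positive on one complex line and negative on another. Each of these lines meets the hyperplane nontrivially, so the restriction is not definite.

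It follows that there is $g_1\in C_c^\infty(W)$ with $1+g_1\in\Psp^\perp$. If $M$ is not obstructed, Lemma~\ref{forcing} provides $g\in\Gsp$ with $g>0$ on the compact set $\Sigma\setminus W$. Let $h$ be as in \eqref{harmonic}, let $f=h|_\Sigma$, and let $c$ be the value of $f$ on $W$.

Suppose $f$ is not constant, and let $f_-$ be its minimum. This is also the minimum of $h$ on $M$, so $\partial_\nu h\le0$ wherever $f=f_-$. By compactness there is $\delta>0$, with $f_-+\delta<\max f$, such that
$$\partial_\nu h-g<0\qquad\text{on }\{f\le f_-+\delta\}\setminus W .$$
Choose a smooth nonzero function $\beta\ge0$ supported in $(f_-,f_-+\delta)\setminus\{c\}$. Then $\beta(f)$ is a first integral which vanishes on $W$. It is not identically zero, because $\Sigma$ is connected. Hence $\int_\Sigma(\partial_\nu h-g)\beta(f)\,dS<0$, contrary to \eqref{harmonic}.

So $h$ is constant, and $\int_\Sigma g\varphi\,dS=0$ for all $\varphi\in\B$. This fails for $\varphi=(f_1-c_1)^2$, where $f_1$ is a nonconstant first integral and $c_1$ is its value on $W$.
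\end{proof}

\section{Generic domains}

Cardona~\cite{cardona} showed that a generic hypersurface in a symplectic four-manifold has no nonconstant smooth first integral, and Oh~\cite{oh} gives the corresponding statement for generic contact forms in every dimension. We need a version in which the perturbations are restricted, so we include a proof. It is a form of Poincar\'e's resonance argument, in which the spectral theorem takes the place of Fourier series.

\begin{proposition}\label{nointegrals}
Let $U\subset\C^n\setminus\{0\}$ be a connected open cone. Let $\Lsp\subset\Hom$ be a closed subspace which contains every element of $\Hom$ supported in $U$. Then for a residual set of $H\in\Lsp\cap\Hom_+$, every $F\in\Lsp$ with $\{H,F\}=0$ is a constant multiple of $H$ on $U$.
\end{proposition}

\begin{proof}
Identify homogeneous functions with functions on $S^{2n-1}$. Let $\mathcal W^r$ be the $L^2$ Sobolev space of order $r$ there, and fix $r=n+1$, so that $\mathcal W^r\subset C^1$. Define
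$$\Csp(H)=\big\{G\in\mathcal W^{r+1}\;\big|\;\|G\|_{\mathcal W^{r+1}}\le1,\ \{H,G\}=0\big\}.$$
The unit ball of $\mathcal W^{r+1}$ is compact in $\mathcal W^r$, and the condition $\{H,G\}=0$ is closed. Therefore $H\mapsto\dist_{\mathcal W^r}(G,\Csp(H))$ is lower semicontinuous for each $G$, and so continuous at a residual set of points of $\Lsp\cap\Hom_+$ (compare \cite{fort}). These functions are $1$-Lipschitz in $G$ and $\mathcal W^r$ is separable, so there is a residual set at whose points they are all continuous. Let $H$ be such a point. Let $F\in\Lsp$ commute with $H$, and scale it so that $F\in\Csp(H)$.

Fix $\delta>0$. There is a neighborhood $\Usp$ of $H$ in $\Lsp\cap\Hom_+$ on which $\dist_{\mathcal W^r}(F,\Csp(\cdot))<\delta$. Choose $s_0>0$ with $H+sF\in\Usp$ for $|s|\le s_0$. Given $V\in\Hom$ supported in $U$, compactness gives $\varepsilon>0$ such that $H+sF+\varepsilon V\in\Usp$ for all $|s|\le s_0$. For each such $s$ pick $G_s\in\Csp(H+sF+\varepsilon V)$ with $\|G_s-F\|_{\mathcal W^r}<\delta$. On $\Sigma=\{H=1\}$, with $Z=X_F|_\Sigma$, the equation $\{H+sF+\varepsilon V,G_s\}=0$ reads
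\begin{equation}\label{cohom}
ZV=\varepsilon^{-1}(E+sZ)G_s-\{G_s-F,V\}.
\end{equation}

The flows of $E$ and $Z$ commute and preserve $\sigma$, so they define a unitary representation of $\R^2$ on $L^2(\Sigma,\sigma)$. Let $\Pi$ be its spectral measure, with $E=\int i\xi_1\,d\Pi$ and $Z=\int i\xi_2\,d\Pi$. For the rest of this proof $\|\cdot\|$ is the $L^2$ norm. Fix $L>0$. Partition $(-s_0,s_0)$ into $N$ intervals $I_l$ of equal length, with midpoints $s_l$, and set
$$\Pi_l=\Pi\big(\{0<|\xi_2|\le L,\ -\xi_1/\xi_2\in I_l\}\big).$$
These projections are mutually orthogonal, and $|\xi_1+s_l\xi_2|\le Ls_0/N$ on the set defining $\Pi_l$. Expand $G_{s_l}-F$ in an orthonormal basis $(e_j)$ of $\mathcal W^r$. Then \eqref{cohom} and the Cauchy--Schwarz inequality give
\begin{equation}\label{window}
\|\Pi_lZV\|^2\le C\Big(\frac{Ls_0}{\varepsilon N}\Big)^2+2\delta^2\sum_j\|\Pi_l\{e_j,V\}\|^2 .
\end{equation}
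For $x\in\Sigma$, the sum $\sum_j|\{e_j,V\}(x)|^2$ is the squared norm of the functional $G\mapsto\{G,V\}(x)$ on $\mathcal W^r$. Since $V$ is homogeneous, this is at most $C(|V|^2+|\nabla_\Sigma V|^2)(x)$. Sum \eqref{window} over $l$, let $N\to\infty$, and then let $L\to\infty$. We obtain
$$\big\|\Pi(\{|\xi_1|<s_0|\xi_2|\})\,ZV\big\|^2\le C\delta^2\big(\|V\|^2+\|\nabla_\Sigma V\|^2\big).$$
On the complementary set $|\xi_2|\le|\xi_1|/s_0$. Hence
\begin{equation}\label{garding}
\|ZV\|^2\le C\delta^2\big(\|V\|^2+\|\nabla_\Sigma V\|^2\big)+s_0^{-2}\|EV\|^2 .
\end{equation}
Here $C$ depends only on $H$, and $s_0$ does not depend on $V$.

Take a flow box for $E$ in $\Sigma\cap U$, a function $\phi$ on it with $E\phi=0$, and a function $b$ compactly supported in it. Insert $V|_\Sigma=\lambda^{-1}b\cos(\lambda\phi)$ in \eqref{garding} and let $\lambda\to\infty$. This gives
$$\int b^2(Z\phi)^2\,d\sigma\le C\delta^2\int b^2|\nabla_\Sigma\phi|^2\,d\sigma.$$
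Since $\delta$ is arbitrary, $Z\phi=0$. So $Z$ is parallel to $E$ on $\Sigma\cap U$, which means that $dF$ is parallel to $dH$ there. Thus $F$ is constant on the connected set $\Sigma\cap U$.
\end{proof}

\begin{theorem}\label{genericglobal}
For every $n\ge2$ there is a residual set of star-shaped domains in $\R^{2n}$ on which \eqref{main} has a unique solution for all $t\in\R$, for every admissible initial condition. These solutions satisfy \eqref{doubleexp}.
\end{theorem}

\begin{proof}
Proposition~\ref{nointegrals}, with $\Lsp=\Hom$ and $U=\C^n\setminus\{0\}$, shows that $\Sigma$ is rigid for a residual set of $H$. Apply Theorems~\ref{local} and~\ref{global}.
\end{proof}

We call a simple closed characteristic \emph{elliptic} if its linearized return map has $2n-2$ distinct eigenvalues on the unit circle. Having such a characteristic is an open condition on $H$. It holds for $H=\sum a_j|z_j|^2$ when the $a_j$ are rationally independent, so it holds arbitrarily near the ball.

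\begin{theorem}\label{denseobstructed}
For every $n\ge2$, the obstructed domains are $C^\infty$-dense among the star-shaped domains in $\R^{2n}$ whose boundary has an elliptic closed characteristic.
\end{theorem}

\begin{proof}
Let $\gamma\subset\Sigma$ be elliptic, and fix $m\ge2$. We will find an obstructed domain arbitrarily $C^m$-close to $M$, by making the flow integrable near $\gamma$ and generic elsewhere.

By the isotropic neighborhood theorem there are symplectic coordinates $(t,\tau,\zeta)\in\R/\Z\times\R\times\C^{n-1}$ near $\gamma=\{\tau=0,\ \zeta=0\}$. In them $\Sigma$ is a graph $\tau=h(t,\zeta)$ with $h=O(|\zeta|^2)$. Up to sign, the characteristics are the trajectories of the time-periodic Hamiltonian $h$. A time-periodic symplectic change of $\zeta$ lifts to a symplectic change of $(t,\tau,\zeta)$, so by Floquet's theorem we may assume that the quadratic part of $h$ is $\sum a_j|\zeta_j|^2$. After a small perturbation of the $a_j$, made with a cutoff, the $n-1$ corresponding multipliers satisfy no multiplicative relation. Birkhoff's theorem~\cite[Appendix 7]{MMCM} then gives a further change of coordinates after which
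$$h=h_0(|\zeta_1|^2,\dots,|\zeta_{n-1}|^2)+O(|\zeta|^{m+1}).$$
Multiply the remainder by a function of $\zeta/\varepsilon$ which vanishes for $|\zeta|\le\varepsilon$ and equals one for $|\zeta|\ge2\varepsilon$. This changes $h$ by $O(\varepsilon)$ in $C^m$. We obtain a hypersurface $\Sigma_*=\{H_*=1\}$, as $C^m$-close to $\Sigma$ as we like, on which the $|\zeta_j|^2$ are commuting first integrals in the invariant tube $\{|\zeta|<\varepsilon\}$.

Let $O$ be the open cone over this tube, and let $\rho_j$ be the extension of $|\zeta_j|^2$ from the tube to $O$ which is homogeneous of degree two. The bracket on $\Sigma_*$ of two first integrals does not depend on their extensions, so $H_*,\rho_1,\dots,\rho_{n-1}$ commute on $O$. Their common level sets fiber the dense open subset $O'=\{\text{all }\rho_j\neq0\}$ by Lagrangian tori. The hypersurface $\Sigma_*$ is strongly convex near a point farthest from the origin. After shrinking the tube, we can therefore choose a connected open cone $U$, disjoint from $O$, such that $\Sigma_*$ is strongly convex on $\Sigma_*\cap\overline U$.

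Let $\Lsp$ be the closed subspace of functions in $\Hom$ that are constant on each of the tori. It contains $H_*$ and all functions supported in $U$. It also contains $\beta H_*$ and $\beta\rho_j$, extended by zero, where $\beta$ is any smooth function of $\sum\rho_j/H_*$ that vanishes near the edge of the tube. Any two elements of $\Lsp$ commute on $O$. Hence for every $H\in\Lsp\cap\Hom_+$, a nonzero function $\beta H_*$ is a nonconstant first integral on $\{H=1\}$.

Choose countably many action-angle charts which form a base for the saturated open subsets of $O'$. In each chart a function $H\in\Lsp$ has a frequency map $\omega_H$, depending linearly on $H$. For $k\in\Z^n\setminus\{0\}$, the condition that $k\cdot\omega_H$ vanish throughout the chart defines a closed subspace of $\Lsp$. This subspace is proper, because on any given torus the frequencies of $H_*$ and of the functions $\beta\rho_j$ span $\R^n$. So for $H$ outside a meager set each resonance set $\{k\cdot\omega_H=0\}$ is nowhere dense, and the tori on which $X_H$ has dense orbits are dense in $O'$. For such $H$, every $F\in\Hom$ commuting with $H$ belongs to $\Lsp$.

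By Proposition~\ref{nointegrals} we can thus choose $H\in\Lsp$, arbitrarily close to $H_*$, so that every first integral is constant on $W=\{H=1\}\cap U$. If $H$ is close enough to $H_*$, the hypersurface is strongly convex on $W$, and Theorem~\ref{mixed} applies.
\end{proof}

\section{Special cases}

\subsection{Toric domains}

Write $z_j=|z_j|e^{i\alpha_j}$ and $I_j=|z_j|^2/2$. We call $M$ \emph{toric} if $H$ is a smooth function of $(I_1,\dots,I_n)$ on $[0,\infty)^n\setminus\{0\}$. Then
$$E=\sum_j\omega_j\,\frac{\partial}{\partial\alpha_j},\qquad\omega_j=\frac{\partial H}{\partial I_j}.$$
For $k\in\Z^n\setminus\{0\}$, let $\Sigma_k$ be the interior in $\Sigma$ of the set $\{k\cdot\omega=0\}$. We say that $k$ is a \emph{total resonance} if $\Sigma_k=\Sigma$, and a \emph{partial resonance} if $\Sigma_k$ is neither empty nor all of $\Sigma$.

For a function $f$ on $\Sigma$ or $M$ we write
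$$f_k(z)=\int_{\T^n}f(e^{it_1}z_1,\dots,e^{it_n}z_n)\,e^{-ik\cdot t}\,dt,$$
where $dt$ is normalized Haar measure. Then $f\in\B$ if and only if $(k\cdot\omega)f_k=0$ for all $k\neq0$, that is, if and only if each such $f_k$ vanishes outside $\Sigma_k$.

\begin{theorem}\label{toric}
Let $M$ be a toric domain in $\C^n$.
\begin{enumerate}
\item If there are no total or partial resonances, then every admissible initial condition generates a unique solution for all time, which satisfies \eqref{doubleexp}.
\item If there are total resonances but no partial ones, then every admissible initial condition generates a unique local solution, which continues as long as $\int\|\nabla\theta\|_{L^\infty}\,dt$ is finite.
\item If there is a partial resonance, then $M$ is obstructed.
\end{enumerate}
\end{theorem}

\begin{proof}
The total resonances together with $0$ form a subgroup of $\Z^n$. Let $K\subset\T^n$ be its annihilator. If there are no partial resonances, then $\B$ is the space of $K$-invariant functions, so $\Sigma$ is symmetric. In case (1) we have $K=\T^n$. Thus (1) and (2) follow from Theorems~\ref{local} and~\ref{global}.

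For (3), let $k$ be a partial resonance. Replacing it by a multiple, we may assume that $|k|:=\sum|k_j|\ge3$. Let $z^k$ be the monomial $e^{ik\cdot\alpha}\prod|z_j|^{|k_j|}$. Elements of $\Psp$ have degree at most two and $dS$ is $\T^n$-invariant, so $\re z^k\in\Psp^\perp$. For $g\in C^\infty(\Sigma)$ we have
\begin{equation}\label{taylor}
|g_k(z)|\le C|z^k|\,\|g\|_{|k|}.
\end{equation}
To see this, extend $g$ to $\C^n$ and apply Taylor's formula in each variable $z_j$ in turn; terms of degree less than $|k_j|$ in $z_j$ do not contribute to $g_k$.

Suppose $M$ is not obstructed, and let $M'=M\cap\{z^k\ne0\}$. By Lemma~\ref{forcing} and \eqref{taylor}, there is $g\in\Gsp$ so close to $2\re z^k$ that
$$\widetilde g:=\re\big(e^{-ik\cdot\alpha}g_k\big)>0\qquad\text{on }\Sigma\cap M'.$$
Let $h$ satisfy \eqref{harmonic}, and put $w=\re(e^{-ik\cdot\alpha}h_k)$. This function is smooth and $\T^n$-invariant on $M'$, and it extends continuously by zero to the rest of $M$. Since $h_k$ is harmonic and $h|_\Sigma\in\B$,
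$$\Delta w=\Big(\sum_{k_j\ne0}\frac{k_j^2}{|z_j|^2}\Big)w\quad\text{in }M',\qquad w=0\quad\text{on }\Sigma\setminus\Sigma_k .$$
If $b$ is $\T^n$-invariant with compact support in $\Sigma_k\cap M'$, then $b\cos(k\cdot\alpha)\in\B$. Using these test functions in \eqref{harmonic}, we get
\begin{equation}\label{neumann}
\partial_\nu w=\widetilde g>0\qquad\text{on }\Sigma_k\cap M'.
\end{equation}

We claim that $w\ge0$. A negative minimum cannot occur at an interior point, since $\Delta w<0$ there. It would therefore occur on $\Sigma_k\cap M'$, with $\partial_\nu w\le0$, and this contradicts \eqref{neumann}.

The set $\Sigma\cap M'$ is connected and dense in $\Sigma$. The open set $\Sigma_k\cap M'$ is nonempty, and it is not all of $\Sigma\cap M'$ because $k\cdot\omega$ is not identically zero. It therefore has a boundary point $x\in\Sigma\cap M'$. Since $x\notin\Sigma_k$ we have $w(x)=0$, so $x$ is a minimum point and $\partial_\nu w(x)\le0$. But \eqref{neumann} gives $\partial_\nu w(x)=\widetilde g(x)>0$ by continuity, a contradiction.
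\end{proof}

\begin{exmp}
For the ellipsoid $H=\sum a_jI_j$ the frequency vector is constant. The ellipsoid falls under case (1) if the $a_j$ are rationally independent, and under case (2) otherwise.

For an explicit example of case (3), let $\beta$ be a smooth nonconstant function on $[0,1]$ which is constant on some subinterval, and on $\C^2$ set
$$H=|z|^2\Big(1+\varepsilon\beta\big(|z_1|^2/|z|^2\big)\Big).$$
Then $\omega_1-\omega_2=2\varepsilon\beta'$, so $(1,-1)$ is a partial resonance. For small $\varepsilon\ne0$ this is a strongly convex obstructed domain, and it tends smoothly to the ball as $\varepsilon\to0$.
\end{exmp}

\subsection{The ball and the surface quasigeostrophic equation}

In the surface quasigeostrophic (SQG) model the stream function is harmonic in the fluid, and its normal derivative is transported along the boundary~\cite{held, CMT}. On the unit sphere $S^2\subset\R^3$ this is the equation
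\begin{equation}\label{sqgeq}
(\Lambda f)_t+\{f,\Lambda f\}_{S^2}=0,\qquad\{f,g\}_{S^2}=\langle x\times\nabla f,\nabla g\rangle,
\end{equation}
where $\Lambda=(\tfrac14-\Delta_{S^2})^{1/2}-\tfrac12$ is the Dirichlet-to-Neumann operator of the unit ball. SQG is known to be the geodesic equation of a metric of order $-1/2$ on area-preserving maps~\cite{washabaugh}. Here it arises from the ordinary kinetic energy in four dimensions.

\begin{proposition}\label{sqg}
Let $M$ be the unit ball in $\C^2$, and let $\pi\colon S^3\to S^2$ be the Hopf map
$$\pi(z)=\big(2\re\bar z_1z_2,\ 2\im\bar z_1z_2,\ |z_1|^2-|z_2|^2\big).$$
The solutions of \eqref{main} with $q=0$ are exactly the harmonic extensions of the functions $f(4t,\cdot)\circ\pi$, where $f$ is a smooth solution of \eqref{sqgeq}.
\end{proposition}

\begin{proof}
The characteristics are the Hopf circles. So $\Sigma$ is symmetric with $K$ the group of scalars, and $\B=\{f\circ\pi\mid f\in C^\infty(S^2)\}$. Regard $\pi=(x_1,x_2,x_3)$ as a map from $\C^2$ to $\R^3$. It satisfies $|\pi(z)|=|z|^2$ and $\Delta(\Phi\circ\pi)=4|z|^2(\Delta\Phi)\circ\pi$. Hence the harmonic extension of $f\circ\pi$ is $\psi=\Phi\circ\pi$, where $\Phi$ is the harmonic extension of $f$ to the unit ball of $\R^3$. It follows that $\partial_\nu\psi=2(\Lambda f)\circ\pi$ and $\theta=4(\Lambda f)\circ\pi$.

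Direct computation gives $\{x_3,x_1\}=4x_2$ and its cyclic permutations, so $\{f\circ\pi,g\circ\pi\}=4\{f,g\}_{S^2}\circ\pi$ on $\Sigma$. When $q=0$, the system \eqref{system} therefore reduces to $(\Lambda f)_t+4\{f,\Lambda f\}_{S^2}=0$, which is \eqref{sqgeq} after rescaling time.
\end{proof}

For these solutions the continuation criterion of Theorem~\ref{global} is the spherical form of the criterion of Constantin, Majda and Tabak~\cite{CMT}. We do not know whether it can fail in finite time.

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I}, Comm. Pure Appl. Math. \textbf{12} (1959), 623--727.

\bibitem{arnold} V. I. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier \textbf{16} (1966), 319--361.

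\bibitem{MMCM} V. I. Arnold, \emph{Mathematical methods of classical mechanics}, 2nd ed., Springer, 1989.

\bibitem{AK} V. I. Arnold and B. A. Khesin, \emph{Topological methods in hydrodynamics}, Springer, 1998.

\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. \textbf{94} (1984), 61--66.

\bibitem{cardona} R. Cardona, \emph{Stability is not open or generic in symplectic four-manifolds}, arXiv:2305.13158.

\bibitem{CS} R. Casals and O. Sp\'a\v{c}il, \emph{Chern--Weil theory and the group of strict contactomorphisms}, arXiv:1409.1913.

\bibitem{CMT} P. Constantin, A. J. Majda and E. Tabak, \emph{Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar}, Nonlinearity \textbf{7} (1994), 1495--1533.

\bibitem{ebin} D. G. Ebin, \emph{Geodesics on the symplectomorphism group}, Geom. Funct. Anal. \textbf{22} (2012), 202--212.

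\bibitem{EM} D. G. Ebin and J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. \textbf{92} (1970), 102--163.

\bibitem{EP} D. G. Ebin and S. C. Preston, \emph{Riemannian geometry of the contactomorphism group}, Arnold Math. J. \textbf{1} (2015), 5--36.

\bibitem{ER} Y. Eliashberg and T. Ratiu, \emph{The diameter of the symplectomorphism group is infinite}, Invent. Math. \textbf{103} (1991), 327--340.

\bibitem{fort} M. K. Fort, Jr., \emph{Points of continuity of semi-continuous functions}, Publ. Math. Debrecen \textbf{2} (1951), 100--102.

\bibitem{held} I. M. Held, R. T. Pierrehumbert, S. T. Garner and K. L. Swanson, \emph{Surface quasi-geostrophic dynamics}, J. Fluid Mech. \textbf{282} (1995), 1--20.

\bibitem{inci} H. \.Inci, \emph{The group of symplectomorphisms of $\R^{2n}$ and the Euler equations}, arXiv:2304.07784.

\bibitem{kato} T. Kato, \emph{On classical solutions of the two-dimensional non-stationary Euler equation}, Arch. Rational Mech. Anal. \textbf{25} (1967), 188--200.

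\bibitem{khesin} B. Khesin, \emph{Dynamics of symplectic fluids and point vortices}, Geom. Funct. Anal. \textbf{22} (2012), 1444--1459.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and incompressible flow}, Cambridge University Press, 2002.

\bibitem{miranda} C. Miranda, \emph{Partial differential equations of elliptic type}, 2nd ed., Springer, 1970.

\bibitem{NV} M. D. Novack and A. F. Vasseur, \emph{The inviscid three dimensional quasi-geostrophic system on bounded domains}, Arch. Ration. Mech. Anal. \textbf{235} (2020), 973--1010.

\bibitem{oh} Y.-G. Oh, \emph{Leafwise de Rham cohomology of generic Reeb foliations}, arXiv:2504.16453.

\bibitem{taylor} M. E. Taylor, \emph{Partial differential equations III: Nonlinear equations}, Springer, 1996.

\bibitem{washabaugh} P. Washabaugh, \emph{The SQG equation as a geodesic equation}, Arch. Ration. Mech. Anal. \textbf{222} (2016), 1269--1284.

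\bibitem{wolibner} W. Wolibner, \emph{Un th\'eor\`eme sur l'existence du mouvement plan d'un fluide parfait, homog\`ene, incompressible, pendant un temps infiniment long}, Math. Z. \textbf{37} (1933), 698--726.

\end{thebibliography}

\end{document}
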